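\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}

\begin{document}
\title{Photonic Qudits of Maximal Dimension from an Atom-Cavity Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photon carries more quantum information the more temporal modes are available to it. We ask how many modes a driven atom-cavity system can address within a given time if every superposition has to be delivered with a given efficiency. We prove an upper limit that holds for arbitrary driving, and construct overlapping time bins that reach it, with unit fidelity, up to a number of modes that is independent of the duration. This holds in an explicit range of efficiencies for every cavity. Separated time bins of any shape miss the limit by a fixed fraction. We also obtain the exact trade-off for strong coupling in the limit of large cooperativity. For a cavity previously used to emit ququads, the lowest-order construction yields arbitrary 16-dimensional states within 500\,ns at an intra-cavity efficiency of 67.5\,\%, while no encoding of that dimension exceeds 69.8\,\%. All results are analytical and refer to the standard model of the source.
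\end{abstract}

\maketitle

\section{Introduction}
The temporal modes of a single photon offer a large state space for quantum communication and computing \cite{Brecht15}. An atom in a cavity gives access to this space on demand, because the laser that drives the emission controls the amplitude and phase of the photon. Nisbet-Jones et al.\ \cite{Nisbet13} used this to prepare qubits, qutrits and ququads in successive $\sin^2$-shaped time bins of 230\,ns. Their fidelity fell from 0.96 to 0.89 as the photons outgrew the 500\,ns coherence time, and they estimated that about eight bins could fit into that time. Accurate shaping of optical photons \cite{Morin19} and the emission of microwave photons in several orthogonal modes \cite{Sunada26,Hernandez26} have since been demonstrated.

Faster modulation costs efficiency, and so far this cost has been analysed for one waveform at a time. The best efficiency for very long photons is known \cite{Gorshkov07,Goto19}, as is the best efficiency for a prescribed shape \cite{Vasilev10,Tissot24}. Kollath-B\"onig et al.\ \cite{Kollath24} optimise the overlap with a prescribed short pulse using a one-parameter ansatz. Closest to the present work, Hughes et al.\ \cite{Hughes24} bound the probability of extracting a photon within a finite time from above and below, and optimise its shape numerically. A qudit source poses a different problem. It requires a whole $d$-dimensional space of waveforms, and its worst state decides the performance. Mode counting is familiar from ensemble memories \cite{Nunn08}, and limits of the Bode-Fano type \cite{Fano50,Youla64} have been applied to multiresonator memories \cite{Churilov26}. The latter assume a stationary network, which a driven atom is not.

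Here, we optimise the encoding and the drive together. We derive two limits on the dimension, and a family of overlapping pulses that attains each of them in its own regime. The simplest member of this family consists of the $\sin^2$ pulses of \cite{Nisbet13}, overlapped by half their length. The proofs are collected in Section~\ref{methods}.

\section{Photon source and limits to the dimension}
We use the model of \cite{Vasilev10,Hughes24}. A laser of Rabi frequency $\Omega(t)$ couples the initial state $\ket{e,0}$ to the excited state $\ket{x,0}$, which the cavity couples to $\ket{g,1}$ with strength $g_0$. The respective amplitudes $c_e$, $x$ and $a$ obey
\begin{equation}
\fl \dot a=-\kappa a+g_0x,\qquad \dot x=-\gamma x-g_0a+\frac{\Omega}{2}c_e,\qquad \dot c_e=-\frac{\Omega^*}{2}x .
\label{eom}
\end{equation}
Spontaneous emission, at the rate $2\gamma>0$, ends the process. The part $\kappa_c$ of the field decay rate $\kappa$ is due to the output coupler, so the emitted wave packet is $\sqrt{2\kappa_c}\,a(t)$. Conservation of probability requires
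\begin{equation}
N_t=|a(t)|^2+|x(t)|^2+\int_{-\infty}^t\left(2\kappa|a|^2+2\gamma|x|^2\right)\rmd t'\le1 .
\label{budget}
\end{equation}
Our upper limits use only (\ref{budget}) and the first equation of (\ref{eom}), with the cavity empty at some initial time. They allow $a$ and $x$ to be vectors in an auxiliary Hilbert space, in which case the photon has the density matrix $\rho(t,t')=2\kappa_c\langle a(t'),a(t)\rangle$. They therefore also cover detuned or noisy drives, and any number of levels feeding $\ket{x}$.

A \emph{qudit of duration $T$} is a $d$-dimensional space of waveforms that vanish outside $[0,T]$. The drive may depend on the normalised waveform $f$ that is requested. We say that the qudit is \emph{delivered with efficiency $\eta$} if $\bra{f}\rho\ket{f}\ge\eta$ for every such $f$. Photons in a wrong mode thus count as lost. The delivery has \emph{unit fidelity} if, in addition, $\rho\propto\ket{f}\bra{f}$ for every $f$. With the cooperativity $C=g_0^2/(2\kappa\gamma)$, we define
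\begin{equation}
\fl \Lambda=\kappa\sqrt{1+2C},\qquad \eta_0=\frac{\kappa_c}{\kappa}\,\frac{2C}{1+2C},\qquad \eta_\omega=\frac{\eta_0}{1+\omega^2/\Lambda^2},
\end{equation}
where $\eta_0$ is the known limit for long photons \cite{Gorshkov07,Goto19}. Any efficiency $0<\eta<\eta_0$ can be written as $\eta_W$ with $W=\Lambda\sqrt{\eta_0/\eta-1}$.

Our first limit holds regardless of the fidelity. \emph{Any qudit of duration $T$ that is delivered with efficiency $\eta_W$ satisfies}
\begin{equation}
d\le\frac{WT}{\pi}+\frac{2}{\pi}\arctan\frac{W}{\Lambda}<\frac{WT}{\pi}+1 .
\label{limit1}
\end{equation}
It reflects spontaneous emission, and involves the same Lorentzian as the single-waveform bound of \cite{Hughes24}. The second limit also accounts for the finite rate at which an excitation can leave the system. \emph{Any qudit of duration $T$ that is delivered with unit fidelity and efficiency $\eta$ satisfies}
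\begin{equation}
\prod_{j=1}^d\left(1-\frac{\eta}{\eta_{j\pi/T}}\right)\ge \rme^{-2(\kappa+\gamma)T},
\label{limit2}
\end{equation}
\emph{and every factor is positive.} This is a Bode-Fano type inequality which is valid at finite $T$ and under time-dependent control.

\section{Optimal qudit preparation and delivery}
Choose a frequency $W$ and set $\tau=\pi/W$. Starting from $\varphi_0(t)=\sin Wt$ on $[0,\tau]$, and zero elsewhere, we define the pulses $\varphi_n$ and the waveforms $f$ by
\begin{equation}
\varphi_n(t)=\int_{t-\tau}^{t}\varphi_{n-1}(t')\,\rmd t',\qquad f(t)=\sum_{j=0}^{d-1}\alpha_j\,\varphi_n(t-j\tau),
\label{code}
\end{equation}
with arbitrary complex $\alpha_j$. The pulses are known in signal processing as exponential B-splines \cite{Unser05}. Their translates are linearly independent, so (\ref{code}) is a qudit of dimension $d$ and duration $(d+n)\tau$. For $n=1$, the pulse is proportional to $\sin^2(Wt/2)$ on $[0,2\tau]$.

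Half-sine bins ($n=0$) already keep the total spontaneous emission within the budget for the efficiency $\eta_W$. They fail because the atom is still excited when the last bin ends. Each integration in (\ref{code}) adds only $\tau$ to the duration of the entire qudit, and leaves a reserve of population in $\ket{e,0}$. To state when this reserve suffices, take $0<\eta\le\eta_W$, put $L(\omega)=-\ln(1-\eta/\eta_\omega)$, and define
\begin{equation}
\sigma=\frac{1}{4\pi}\int_{-W}^{W}L\,\rmd\omega,\qquad h=\frac{1}{4\pi}\int_{-W}^{W}\frac{\Lambda L}{\Lambda^2+\omega^2}\,\rmd\omega .
\label{integrals}
\end{equation}
Our central result is the following. \emph{If}
\begin{equation}
\Lambda\tanh h<\kappa\qquad\mbox{\emph{and}}\qquad \sigma<\gamma+\frac{\Lambda^2-\kappa^2}{\Lambda\coth h-\kappa},
\label{criterion}
\end{equation}
\emph{then there is an order $n\ge1$ such that, for every $d$, each state of the qudit (\ref{code}) is emitted with unit fidelity and efficiency exactly $\eta$ by a bounded driving pulse.} This pulse is given explicitly in (\ref{drive}).

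For $\eta=\eta_W$, the integrals reduce to
\begin{equation}
\fl \sigma=\frac{W}{2\pi}\left[\ln\left(1+\frac{\Lambda^2}{W^2}\right)+2-2\ln2\right],\qquad h=-\frac1\pi\int_0^{\beta}\ln(2\sin\theta)\,\rmd\theta,
\label{closed}
\end{equation}
where $\tan\beta=W/\Lambda$. Whenever these values satisfy (\ref{criterion}), the construction meets the limit (\ref{limit1}). The largest dimension that can be delivered with efficiency $\eta$ then obeys
\begin{equation}
\left\lfloor\frac{\Lambda T}{\pi}\sqrt{\frac{\eta_0}{\eta}-1}\right\rfloor-n\ \le\ d_{\max}\ <\ \frac{\Lambda T}{\pi}\sqrt{\frac{\eta_0}{\eta}-1}+1
\label{law}
\end{equation}
for all $T$, with $n$ independent of $T$. Since $\sigma$ and $h$ vanish as $W\to0$, this law holds for every cavity in an interval of efficiencies that ends at $\eta_0$. In that interval, giving up unit fidelity gains at most $n+1$ dimensions.

For large cooperativity, the cavity decay rate becomes the bottleneck and the same pulses meet the limit (\ref{limit2}). \emph{Fix a time per dimension $\tau=T/d$ with $(\pi/\tau)^2<3g_0^2-\kappa^2$. As first $d\to\infty$ and then $\gamma\to0$, the best efficiency at unit fidelity tends to}
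\begin{equation}
\frac{\kappa_c}{\kappa}\left(1-\rme^{-2\kappa\tau}\right).
\label{bode}
\end{equation}
Either the upper or the lower limit in $d$ may be taken here.

The overlap of the bins is necessary to reach (\ref{law}). \emph{For every cavity and every $W$ there is an $\epsilon>0$ such that any pulse emitted with unit fidelity and efficiency $\eta_W$ lasts at least $(1+\epsilon)\pi/W$.} Separated bins therefore lose a fixed fraction of the dimension at unit fidelity, however well their shape is optimised. The overlapping bins lose only a fixed number.

As an example, we take $g_0=2\pi\cdot15\,$MHz from \cite{Nisbet13} and $(\kappa,\gamma)=2\pi\cdot(12,3)\,$MHz from the description of the same source in \cite{Nisbet11}. We quote intra-cavity efficiencies, $\eta\kappa/\kappa_c$, for which the long-photon limit is 86.2\,\%. For this cavity, (\ref{law}) holds throughout $\eta_0/2\le\eta<\eta_0$, that is, up to 64 dimensions per microsecond. At $W=2\pi\cdot17\,$MHz, which corresponds to an efficiency of 67.5\,\%, the order $n=1$ suffices. Half-overlapping $\sin^2$ pulses then provide $d=16$ within 500\,ns, twice the estimate of \cite{Nisbet13}. This dimension is exactly the largest possible at that efficiency and unit fidelity, because (\ref{limit2}) requires $d<WT/\pi=17$. No choice of separated bins reaches it. Sixteen separated $\sin^2$ bins in 500\,ns allow for at most 47.3\,\% at unit fidelity, while (\ref{limit1}) shows that no 16-dimensional encoding of this duration exceeds 69.8\,\% at any fidelity.

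\section{Discussion and Outlook}
Equations (\ref{law}) and (\ref{bode}) give the trade-off between the dimension, duration and efficiency of an atom-cavity qudit source in two regimes, each with a matching limit and construction. Only the driving pulse has to be changed to reach them. If the emitter has $d$ initial levels that are separately coupled to $\ket{x}$, one fixed set of pulses maps an \emph{unknown} atomic qudit onto the photon with the same efficiency (see Section~\ref{methods}).

These are theoretical results, and unit fidelity is a property of the model (\ref{eom}). Technical dephasing and re-excitation after spontaneous emission will reduce it in practice, and our efficiencies count only photons that are not preceded by spontaneous emission. The 16-dimensional example needs a faster modulator than the one used in \cite{Nisbet11}. Overlapping bins also call for a mode-selective measurement, such as two-photon interference with a shaped reference photon \cite{Nisbet13,White24}. Modulating the cavity, or sending the photon back into it \cite{Austin26}, lies outside our assumptions.

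Beyond the two regimes, our limits and the criterion (\ref{criterion}) remain valid, but we have not shown that they meet. Some restriction is unavoidable. At unit fidelity, we find
\begin{equation}
\eta\le\frac{6\kappa_cg_0^2}{\pi^2}\left(\frac{T}{d}\right)^3,
\label{cubic}
\end{equation}
so the square-root law cannot extend to arbitrarily low efficiency. The crossover remains to be determined.

\section{Methods}
\label{methods}
We write $\hat a(\omega)=\int a\,\rme^{-\rmi\omega t}\rmd t$ and $\|a\|^2=\int|a|^2\rmd t=\int|\hat a|^2\rmd\omega/2\pi$. Inserting $g_0x=\dot a+\kappa a$ into (\ref{budget}), as in \cite{Vasilev10,Goto19,Hughes24}, gives
\begin{eqnarray}
\frac{g_0^2}{2\gamma}N_t=\int_{-\infty}^t\left(\Lambda^2|a|^2+|\dot a|^2\right)\rmd t'+B_t,\label{N}\\
B_t=\kappa|a(t)|^2+\frac{g_0^2|a(t)|^2+|\dot a(t)+\kappa a(t)|^2}{2\gamma}.\nonumber
\end{eqnarray}
We will use $g_0^2/\gamma=(\Lambda^2-\kappa^2)/\kappa=\eta_0\Lambda^2/\kappa_c$ repeatedly.

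\textbf{Driving pulse:} This step is the inversion method of \cite{Vasilev10,Tissot24}. Let $a$ vanish outside $[0,T]$ and be continuously differentiable, with a piecewise continuous second derivative. Suppose that $N_t<1$ at all times. With $Y=\dot x+\gamma x+g_0a$, we have $\dot N_t=2\,\mathrm{Re}\,Y^*x$. Set
\begin{equation}
c_e(t)=\exp\left(-\int_0^t\frac{Y^*x}{1-N_{t'}}\,\rmd t'\right),\qquad \Omega=\frac{2Y}{c_e}.
\label{drive}
\end{equation}
Then $|c_e|^2=1-N_t$, the drive is bounded, and (\ref{eom}) is satisfied.

For $d$ initial levels, read $a$, $x$ and $Y$ as row vectors over an orthonormal basis of the qudit, and $N_t$ as the matrix of the quadratic form (\ref{budget}). Solve $\dot E=-E(1-N_t)^{-1}Y^\dagger x$ with $E(0)=1$. The matrices $E^\dagger E$ and $1-N_t$ obey the same linear initial-value problem and are therefore equal. Hence the row of drives $\Omega=2YE^{-1}$ gives $\dot E=-\Omega^\dagger x/2$, which is the $d$-level version of (\ref{eom}) for all initial states at once.

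\textbf{Limit for arbitrary fidelity:} By (\ref{budget}), both $a$ and $\dot a$ are square integrable, and $\Lambda^2\|a\|^2+\|\dot a\|^2\le g_0^2/2\gamma$. The Cauchy-Schwarz inequality, which also applies to vector-valued $a$, gives
\begin{equation}
\bra{f}\rho\ket{f}=2\kappa_c\left|\int\hat f^*\hat a\,\frac{\rmd\omega}{2\pi}\right|^2\le\int\eta_\omega|\hat f|^2\,\frac{\rmd\omega}{2\pi}.
\end{equation}
The right-hand side is the quadratic form of the kernel $\frac12\eta_0\Lambda\,\rme^{-\Lambda|t-t'|}$ on $[0,T]$, whose spectrum is classical \cite{Kac47}. Its eigenvalues lie in $(0,\eta_0)$. Differentiating the eigenvalue equation shows that an eigenfunction with eigenvalue $\eta_\omega$ obeys $\ddot f=-\omega^2f$, $\dot f(0)=\Lambda f(0)$ and $\dot f(T)=-\Lambda f(T)$. The $j$th largest eigenvalue is thus $\eta_{\omega_j}$, where
\begin{equation}
\omega_jT+2\arctan(\omega_j/\Lambda)=j\pi .
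\label{roots}
\end{equation}
Every $d$-dimensional space contains a state orthogonal to the first $d-1$ eigenfunctions. Delivering it with efficiency $\eta_W$ requires $\omega_d\le W$, which is (\ref{limit1}).

\textbf{Limit for unit fidelity:} If $\rho\propto\ket{f}\bra{f}$, then $a$ is $f$ times a constant vector. So $f$ has a square-integrable derivative and vanishes at $0$ and $T$. As $N_t$ is quadratic in $a$, condition (\ref{budget}) still holds after scaling down to $a=\sqrt{\eta/2\kappa_c}\,f$. Let $A(t)$ and $X(t)$ be the row vectors of the resulting amplitudes $a$ and $x$ for an orthonormal basis of the qudit. Imposing (\ref{budget}) on all superpositions means that, for almost all $t$,
\begin{equation}
G(t)=1-\int_0^t\left(2\kappa A^\dagger A+2\gamma X^\dagger X\right)\rmd t'\ \ge\ A^\dagger A+X^\dagger X .
\label{G}
\end{equation}
It follows that $\dot G\ge-2\max(\kappa,\gamma)\,G$, so $G$ stays positive definite. Equation (\ref{G}) also implies $AG^{-1}A^\dagger\le1$ and $XG^{-1}X^\dagger\le1$. Therefore
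\begin{equation}
\frac{\rmd}{\rmd t}\ln\det G=-2\kappa AG^{-1}A^\dagger-2\gamma XG^{-1}X^\dagger\ge-2(\kappa+\gamma).
\end{equation}
Now $1-G(T)$ is the matrix of the form $(\eta/\eta_0)(\|f\|^2+\|\dot f\|^2/\Lambda^2)$. By the min-max principle for functions vanishing at $0$ and $T$, its $j$th smallest eigenvalue is at least $\eta/\eta_{j\pi/T}$. This proves (\ref{limit2}) and the positivity of the factors. Finally, (\ref{G}) gives $XX^\dagger\le1$. Integrating this and using the min-max principle again yields $\eta\sum_{j\le d}(j\pi/T)^2\le2\kappa_cg_0^2T$, and hence (\ref{cubic}).

\textbf{Population reserve of the overlapping bins:} Let $a=\sqrt{\eta/2\kappa_c}\,f$, with $f$ a normalised waveform (\ref{code}) of order $n\ge1$. It has the regularity needed for (\ref{drive}), so it remains to show that $R_t=(g_0^2/2\gamma)(1-N_t)$ is positive. Put $Z=\Lambda^2(\eta_0/\eta-1)\ge W^2$. Then $g_0^2/2\gamma=(Z+\Lambda^2)\|a\|^2$, and (\ref{N}) becomes
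\begin{equation}
\fl R_t=S+\int_t^\infty\left(\Lambda^2|a|^2+|\dot a|^2\right)\rmd t'-B_t,\qquad S=Z\|a\|^2-\|\dot a\|^2 .
\label{R}
\end{equation}
Any superposition $a_0$ of the disjoint half-sine bins obeys $\|\dot a_0\|^2=W^2\|a_0\|^2$. Our $a$ arises from such an $a_0$ by $n$ convolutions with a box of length $\tau$. Thus $|\hat a_0|^2\propto q^n|\hat a|^2$ almost everywhere, with
\begin{equation}
q(\omega)=\frac{(\omega/W)^2}{\sin^2(\pi\omega/2W)},
\end{equation}
and so $\int(W^2-\omega^2)q^n|\hat a|^2\rmd\omega=0$. Subtracting this from $S$ gives
\begin{equation}
S=\int s_n|\hat a|^2\,\frac{\rmd\omega}{2\pi},\qquad s_n=Z-W^2+(W^2-\omega^2)(1-q^n).
\label{S}
\end{equation}
Since $q<1$ for $|\omega|<W$ and $q>1$ for $|\omega|>W$, the weight $s_n$ is positive almost everywhere. It depends neither on $d$ nor on the state.

Let $L_n=\ln[1+(\Lambda^2+\omega^2)/s_n]$, and define $\sigma_n$ and $h_n$ as in (\ref{integrals}), but with $L_n$ integrated over the whole axis. The function $L_1$ is integrable, as it has at most logarithmic singularities at $\pm W$ and is $O(\omega^{-2})$ at infinity. With growing $n$, the weight $s_n$ increases to $Z-\omega^2$ for $|\omega|<W$, and to infinity for $|\omega|>W$. Hence $L_n$ decreases to $L$ inside the band and to zero outside. By dominated convergence, $\sigma_n\to\sigma$ and $h_n\to h$. As the inequalities (\ref{criterion}) are strict, they hold for $\sigma_n$ and $h_n$ at some finite order. We fix any such $n$.

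\textbf{Sufficiency of the reserve:} We use a spectral factorisation of the kind employed in linear filtering \cite{Yovits55} and broadband matching \cite{Youla64}. Since (\ref{S}) is invariant under time shifts, we may move the instant $t$ to the origin. Set
\begin{equation}
\fl b=\Lambda a-\dot a,\qquad J=S+\int_0^\infty|b|^2\rmd t,\qquad v=\left(\begin{array}{c}(\Lambda+\kappa)a(0)\\ (\Lambda+\kappa)a(0)-b(0)\end{array}\right).
\end{equation}
We have $\int_0^\infty|b|^2\rmd t=\int_0^\infty(\Lambda^2|a|^2+|\dot a|^2)\rmd t+\Lambda|a(0)|^2$ and $\Lambda+\kappa+g_0^2/2\gamma=(\Lambda+\kappa)^2/2\kappa$. Equation (\ref{R}) therefore reads
\begin{equation}
R_0=J-v^\dagger\Gamma^{-1}v,\qquad \Gamma=\mathrm{diag}(2\kappa,2\gamma).
\label{RJ}
\end{equation}
To bound $v$ in terms of $J$, consider the outer function \cite{Garnett81}
\begin{equation}
r(p)=\exp\left(-\int\frac{L_n(\omega)}{p-\rmi\omega}\,\frac{\rmd\omega}{2\pi}\right),\qquad \mathrm{Re}\,p>0 .
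\end{equation}
It is analytic and bounded by one, and its boundary values satisfy $|r(\rmi\omega)|^2=\rme^{-L_n}$. Consequently,
\begin{equation}
S=\int\frac{|r|^2}{1-|r|^2}\,|\hat b|^2\,\frac{\rmd\omega}{2\pi}.
\label{Sr}
\end{equation}
On the positive axis $r$ is real, with $r(\Lambda)=\rme^{-2h_n}$ and $p[1-r(p)]\to2\sigma_n$ as $p\to\infty$.

For $p>0$, let $k_p=1/(p+\rmi\omega)$, which is the Fourier transform of $\rme^{-pt}$ restricted to $t>0$. Its scalar product with the transform of any function supported on $t>0$ is the Laplace transform of that function at $p$. Take a finite sum $k=\sum_p\zeta_pk_p$, and put $m=\sum_p\zeta_pr(p)k_p$. As $r$ is bounded and analytic, $rm$ is the transform of a function supported on $t>0$, and $\langle k,rm\rangle=\|m\|^2$. We split $\langle k,\hat b\rangle=\langle rm,\hat b\rangle+\langle k-rm,\hat b\rangle$. The first term is controlled by (\ref{Sr}), and the second involves $b$ only at positive times. The Cauchy-Schwarz inequality gives
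\begin{eqnarray}
|\langle k,\hat b\rangle|^2&\le&\left(\|m\|^2-\|rm\|^2+\|k-rm\|^2\right)J\nonumber\\
&=&\left(\|k\|^2-\|m\|^2\right)J=J\sum_{p,p'}\zeta_p^*\zeta_{p'}\,\frac{1-r(p)r(p')}{p+p'}.
\label{pick}
\end{eqnarray}
Here $\langle k_\Lambda,\hat b\rangle=a(0)$. Moreover, $\langle pk_p,\hat b\rangle\to b(0)$ as $p\to\infty$, because $b$ is continuous and bounded. For the pair $k_\Lambda$ and $pk_p$, the matrix in (\ref{pick}) has the limiting diagonal entries $[1-r(\Lambda)^2]/2\Lambda$ and $2\sigma_n$, and the off-diagonal entry $1-r(\Lambda)$. Changing to the components of $v$, we obtain $|\zeta^\dagger v|^2\le J\,\zeta^\dagger M\zeta$ for all $\zeta\in\mathbb{C}^2$, where
\begin{equation}
\fl M=\left(\begin{array}{cc}y+\xi&\xi\\ \xi&2\sigma_n-y+\xi\end{array}\right),\qquad y=(\Lambda+\kappa)\left(1-\rme^{-2h_n}\right),\qquad \xi=\frac{y(2\kappa-y)}{2\Lambda}.
\end{equation}
The first diagonal entry of $\Gamma-M$ is $(2\kappa-y)(1-y/2\Lambda)$, and $y<2\Lambda$. Taking the Schur complement shows that $\Gamma-M$ is positive definite precisely if
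\begin{equation}
y<2\kappa\qquad\mbox{and}\qquad \sigma_n<\gamma+\frac{y(\Lambda-\kappa)}{2\Lambda-y}.
\end{equation}
On inserting $y$, these become the conditions (\ref{criterion}) for $\sigma_n$ and $h_n$. Hence $M\le(1-\varepsilon)\Gamma$ for some $\varepsilon\in(0,1)$. The choice $\zeta=\Gamma^{-1}v$ now gives $v^\dagger\Gamma^{-1}v\le(1-\varepsilon)J$. By (\ref{RJ}), $R_t\ge\varepsilon S>0$ at every instant, which proves the central result.

\textbf{Evaluation of the criterion:} For $\eta=\eta_W$, we have $\rme^{-L}=(W^2-\omega^2)/(\Lambda^2+W^2)$, and direct integration gives $\sigma$ in (\ref{closed}). Substituting $\omega=\Lambda\tan\theta$ turns $\rme^{-L}$ into $\sin(\beta-\theta)\sin(\beta+\theta)/\cos^2\theta$. Thus $-4\pi h=2\int_0^{2\beta}\ln\sin\theta\,\rmd\theta-4\int_0^\beta\ln\cos\theta\,\rmd\theta$, and the double-angle formula gives $h$.

To prove (\ref{bode}), fix $W^2<3g_0^2-\kappa^2$ and $0<\eta<(\kappa_c/\kappa)(1-\rme^{-2\kappa\tau})$. As $\gamma\to0$, we have $\Lambda\to\infty$, and $L$ tends uniformly on the band to $-\ln(1-\eta\kappa/\kappa_c)<2\kappa\tau$. So $\sigma$ tends to a value $\bar\sigma<\kappa$. Expanding (\ref{integrals}) gives
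\begin{equation}
u=\Lambda\tanh h=\sigma-\frac{\bar\sigma W^2+\bar\sigma^3}{3\Lambda^2}+o(\Lambda^{-2}).
\end{equation}
The first condition in (\ref{criterion}) thus holds for small $\gamma$. The second reads $\gamma+u-\sigma-u\kappa(\kappa-u)/(\Lambda^2-\kappa u)>0$. Multiplied by $\Lambda^2$, its left-hand side tends to
\begin{equation}
\kappa g_0^2-\frac{\bar\sigma W^2}{3}-\frac{\kappa^3-(\kappa-\bar\sigma)^3}{3}>\frac{\kappa}{3}\left(3g_0^2-W^2-\kappa^2\right)>0 .
\end{equation}
Hence $\eta$ is attained for all sufficiently small $\gamma$. The same holds with a slightly shorter $\tau$, which absorbs the $n$ extra bins once $d$ is large. Conversely, (\ref{limit2}) implies $\eta\le\eta_0(1-\rme^{-2(\kappa+\gamma)T/d})$, which tends to (\ref{bode}).

\textbf{Separated time bins:} Let a pulse confined to $[0,\ell]$ be emitted with unit fidelity and efficiency $\eta_W$. Then $\ell>\tau$ by (\ref{limit2}), and $g_0^2/2\gamma\le(\Lambda^2+W^2)\|a\|^2$. Minimising $B_t$ over $a(t)$ gives $B_t\ge\chi|\dot a(t)|^2$, with $\chi$ as defined below. Choose $0<\Delta<\tau$ so small that $K>0$, where
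\begin{equation}
\chi=\frac{g_0^2+2\kappa\gamma}{2\gamma(g_0^2+2\kappa\gamma+\kappa^2)},\qquad K=\frac{\chi}{\Delta^2}-\frac{4\Delta}{\pi^2}(\Lambda^2+W^2).
\end{equation}
Averaging $N_t\le1$ over $[\ell',\ell]$, with $\ell'=\ell-\Delta$, and using (\ref{N}) yields
\begin{equation}
\fl \int_0^{\ell'}\left(|\dot a|^2-W^2|a|^2\right)\rmd t+\int_{\ell'}^{\ell}\left(\frac{\chi}{\Delta}|\dot a|^2-(\Lambda^2+W^2)|a|^2\right)\rmd t\le0 .
\end{equation}
As $a(\ell)=0$, Wirtinger's inequality gives $\int|a|^2\le(2\Delta/\pi)^2\int|\dot a|^2$ on $[\ell',\ell]$. The second integral is therefore at least $K\Delta\int_{\ell'}^\ell|\dot a|^2\rmd t\ge K|a(\ell')|^2$. It follows that $a$ does not vanish identically on $[0,\ell']$. It also follows that the lowest eigenvalue $\omega^2$ of the form $\int_0^{\ell'}|\dot a|^2\rmd t+K|a(\ell')|^2$, with $a(0)=0$, is at most $W^2$. This eigenvalue obeys $\omega\ell'=\pi-\arctan(\omega/K)\ge\pi-\omega/K$, so that
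\begin{equation}
\ell\ge\tau+\Delta-1/K .
\label{sep}
\end{equation}
Since $1/K=O(\Delta^2)$, the right-hand side exceeds $\tau$ for small $\Delta$.

\textbf{Numbers for the example:} We measure rates in units of $2\pi\cdot1\,$MHz. Then 500\,ns corresponds to $T=\pi$, $\Lambda^2=1044$, and $\eta_\omega\kappa/\kappa_c=900/(1044+\omega^2)$.

We first check (\ref{criterion}) for all $W\le\Lambda$. In (\ref{closed}), $h$ is concave in $\beta$ and peaks at $\beta=\pi/6$, where $h<0.162$. Thus $\Lambda\tanh h<5.3<\kappa$. The function $\sigma$ increases with $W$, as $2\pi\,\rmd\sigma/\rmd W\ge1-\ln2$. At $W/\Lambda=0.1$, $0.3$ and $1$, it is below $2.70$, $4.80$ and $6.73$, while $h$ exceeds $0.082$, $0.143$ and $0.145$. On the three successive intervals ending at these points, the right-hand side of the second condition therefore exceeds $3$, $5.3$ and $7.1$, as required.

Next, take $W=17$, $\eta=\eta_W$ and $n=1$. In each interval $[j\tau,(j+1)\tau]$, the waveform is $a=\mu+\nu\cos\theta$, where $\theta=W[(j+1)\tau-t]\in[0,\pi]$ and $\mu$, $\nu$ are complex constants. The interval contributes $\pi W|\mu|^2\ge0$ to $S$. In (\ref{R}), we drop the contributions of all intervals before the one containing $t$. A later interval, with initial and final values $w$ and $w'$, contributes in total
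\begin{equation}
\fl \frac{(\Lambda^2+W^2)\tau}{8}\left(3|w|^2+3|w'|^2+2\,\mathrm{Re}\,w^*w'\right)\ge\frac{(\Lambda^2+W^2)\tau}{\sqrt8}\left(|w|^2-|w'|^2\right).
\end{equation}
This sum telescopes, which leaves
\begin{equation}
\fl R_t\ge\pi W|\mu|^2+\frac{(\Lambda^2+W^2)\tau}{\sqrt8}|\mu+\nu|^2+\int_t^{(j+1)\tau}\left(\Lambda^2|a|^2+|\dot a|^2\right)\rmd t'-B_t .
\end{equation}
The right-hand side is a quadratic form in $(\mu,\nu)$. To two decimals, its real symmetric matrix $Q(\theta)$ has the entries
\begin{eqnarray}
Q_{11}=67.00+61.41\,\theta,\nonumber\\
Q_{12}=87.09+27.41\sin\theta-73.50\cos\theta,\\
Q_{22}=26.26+39.21\,\theta-12.67\cos2\theta-22.90\sin2\theta .\nonumber
\end{eqnarray}
At multiples of $\pi/6$, it takes the following values.
\begin{center}
\begin{tabular}{lrrrrrrr}
\hline
$6\theta/\pi$&0&1&2&3&4&5&6\\
\hline
$Q_{11}$&67.00&99.16&131.31&163.47&195.62&227.78&259.93\\
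$Q_{12}$&13.59&37.15&74.08&114.51&147.58&164.45&160.59\\
$Q_{22}$&13.59&20.63&53.82&100.51&134.54&142.40&136.76\\
$\det Q/\mathrm{tr}\,Q>$&8.9&5.5&8.4&12.4&13.6&14.4&24.4\\
\hline
\end{tabular}
\end{center}
The last row bounds the smaller eigenvalue from below. Since $Q_{11}''=0$, $|Q_{12}''|<78.5$ and $|Q_{22}''|<104.7$, the norm of $Q''$ is below 147. So $Q$ differs from its linear interpolation by less than $147(\pi/6)^2/8<5.1$, and is positive definite for all $\theta$. Thus $R_t>0$ whenever $(\mu,\nu)\ne0$. If $\mu=\nu=0$, then $B_t=0$ and $R_t\ge S>0$. The efficiency $900/1333=67.5\,\%$ is therefore attained for every $d$, and $d=16$ takes $17\tau=T$.

For the comparisons, (\ref{roots}) gives $\omega_{16}>15.7$, and thus an efficiency below 69.8\,\%. Equation (\ref{sep}) with $W=17$ and $\Delta=0.03$ gives $K>108$ and $\ell>0.205$, so at most 15 separated bins fit into $T$. Finally, consider a single bin $a\propto\sin^2(16t)$ on $[0,\pi/16]$. At unit peak amplitude, $\|a\|^2=3\pi/128$, and the right-hand side of (\ref{N}) equals $140.19$ at $16t=3\pi/8$. Its efficiency is therefore at most $900\,\|a\|^2/140.19<47.3\,\%$.

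\end{document}
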